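\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newenvironment{pf}{\noindent{\it Proof. }}{$\square$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\Jst}{J_{\operatorname{st}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\dv}{\operatorname{div}}

\title[Green functions of almost complex domains]
{Sharp regularity of Green functions\\ of almost complex domains}
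\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D\subset\bC^n$ be a smoothly bounded, strictly linearly convex domain and $J$ a smooth almost complex structure at small distance $\ve$ from the standard one in a fixed $\cC^m$-norm. We prove that the pluricomplex Green function of $(D,J)$ is a classical solution of the homogeneous Monge-Amp\`ere equation and that, away from its pole, it is of class $\cC^k$ up to the boundary for all $k\le c/\ve$. The order $1/\ve$ is optimal: there are arbitrarily small deformations of the ball whose Green function has fewer than $C/\ve$ continuous derivatives and has no Monge-Amp\`ere foliation.\par
\vskip 0.3 truecm
\noindent{\sc R\'esum\'e}.
Pour une d\'eformation presque complexe de taille $\ve$ d'un domaine strictement lin\'eairement convexe, nous montrons que la fonction de Green est de classe $\cC^k$ hors de son p\^ole, jusqu'au bord, pour tout $k\le c/\ve$. L'ordre $1/\ve$ est optimal.
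\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}
\setcounter{equation}{0}
Let $D\subset\bC^n$, $n\ge2$, be a smoothly bounded domain, $J$ an almost complex structure on $\overline D$ and $x_o\in D$. The {\it Green function of $(D,J)$ with pole $x_o$\/} is the supremum $G$ of the nonpositive $J$-plurisubharmonic functions that are bounded above by $\log|x-x_o|+O(1)$. This paper is concerned with the regularity of $G$ as a solution of
\begin{equation}\label{MA}
(i\partial\bar\partial G)^n=0\ \text{ on }D\setminus\{x_o\},\qquad G|_{\partial D}=0,\qquad G=\log|x-x_o|+O(1).
\end{equation}

When $J$ is the standard structure $\Jst$ and $D$ is strongly pseudoconvex, $G$ is $\cC^{1,1}$ away from the pole (\cite{Gu,Bl}), and in general it is not $\cC^2$ up to the boundary (\cite{BD}). When $D$ is strictly linearly convex, Lempert's theorem says that $G$ is smooth on $\overline D\setminus\{x_o\}$ (\cite{Le1,Le2}). His proof constructs a singular foliation of $D$ by stationary disks through $x_o$ and defines $G$ on each disk as $\log|\zeta|$.

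Foliations by stationary disks survive small almost complex deformations. This was proved for the ball by Coupet, Gaussier and Sukhov (\cite{CGS}) and for strictly linearly convex domains by Patrizio and Spiro (\cite{PS1}), who asked whether the solution of \eqref{MA} has an almost complex counterpart as well. The same authors later found that the function given by the disks is in general not the Green function, however small the deformation, and gave additional conditions on $J$ under which it is (\cite{PS2}; see \cite{GJ} for the related problem of extremal disks). For general $J$, one has continuous viscosity solutions of the Dirichlet problem (\cite{HL}), smooth solutions when the right hand side is positive (\cite{Pl}) and disk formulas for envelopes (\cite{BK}). We know of no earlier result that makes $G$ even of class $\cC^2$ for all small deformations of the ball.

Our main result determines how much of Lempert's theorem remains true. Set $\ve=\|J-\Jst\|_{\cC^{2n+14}(\overline D)}$. We prove that {\it if $D$ is strictly linearly convex, there is $c=c(D,x_o)>0$ such that, whenever $3\le k\le c/\ve$, the Green function of $(D,J)$ is of class $\cC^k$ on $\overline D\setminus\{x_o\}$ and solves \eqref{MA}, with Levi form of rank exactly $n-1$\/} (Theorem \ref{main}). No other condition is imposed on $J$. The theorem holds for all domains of circular type, describes $G$ at the pole, and yields a canonical Riemann map (Corollary \ref{riemann}).

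Secondly, we show that the restriction on $k$ belongs to the problem and not to the method: {\it there are smooth, compactly supported deformations of the standard structure of the ball, converging to $\Jst$ in $\cC^\infty$, whose Green functions have fewer than $C/\ve$ continuous derivatives in the punctured open ball\/} (Theorem \ref{sharp}). So Lempert's theorem is stable at every finite order of differentiability and unstable at infinite order, and the number of derivatives that can be guaranteed is comparable to $1/\ve$.

In the same examples the kernel of the Levi form of $G$ is not involutive. Thus the Monge-Amp\`ere foliation, which always accompanies a smooth solution of constant rank in the integrable case (\cite{BeK}), does not exist, and $G$ cannot be obtained from any foliation by disks. We work instead with the equation itself. On the cylinder obtained by blowing up the pole, we write it as a Bellman equation whose linearization is a sum of two squares of vector fields plus a drift. Differentiating $s$ times along the rotations of the sphere produces errors of relative size $s\ve+s^2\ve^2$ and no loss of derivatives. A Galerkin approximation then gives the solution.

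The use of Bellman equations for Monge-Amp\`ere problems is classical (\cite{Kr}). The commutator estimates follow the linear theory of Kohn and Nirenberg (\cite{KN}), where finite regularity thresholds already occur. Our counterexample comes from a resonance in the Taylor expansion along one disk, an idea used by Lempert and Vivas for geodesics of K\"ahler metrics (\cite{LV}). We do not treat the problem with a pole on the boundary, also raised in \cite{PS1}, and we do not claim that $c$ is uniform as $x_o$ tends to $\partial D$.

The paper is organized as follows. In \S 2 we fix notation and pass to the cylinder. In \S 3 we study the equation and its derivatives. The regularity theorem is proved in \S 4 and the examples are constructed in \S 5.

\section{Preliminaries}
\subsection{Notations}
All almost complex structures are $\cC^\infty$ up to the boundary. We denote by $\Delta\subset\bC$ the unit disk, by $B^n\subset\bC^n$ the unit ball and by $S$ its boundary. The {\it Levi form\/} of a $\cC^2$ function $u$ is the $J$-invariant quadratic form
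\begin{equation}\label{levi}
H_J(u)(V)=-d(J^*du)(V,JV)=\big(V^2+(JV)^2+J[V,JV]\big)u .
\end{equation}
For every tangent vector $V$ there is a $J$-holomorphic map $f$, defined near $0\in\bC$, with $f_*(\partial/\partial x|_0)=V$ (\cite{NW}), and $H_J(u)(V)$ is the Laplacian of $u\circ f$ at $0$ (see e.g. \cite{HL}). An upper semicontinuous function is {\it $J$-plurisubharmonic\/} if it is subharmonic on all $J$-holomorphic disks. For $\cC^2$ functions this means $H_J(u)\ge0$. The equation $(i\partial\bar\partial u)^n=0$ means that $H_J(u)$ is degenerate. We set
$$\ve_s=\|J-\Jst\|_{\cC^{s+2}(\overline D)},\qquad m_o=2n+9,\qquad s_o=2n+12,\qquad \ve=\ve_{s_o},$$
and we always assume that $\ve$ is small. The letter $C$ denotes constants depending only on $(D,x_o)$. Constants that also depend on upper bounds for other quantities are written $C(\,\cdot\,)$.

\subsection{Domains of circular type}
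We use this term in the following sense (cf. \cite{Pa,PS1}).

\begin{definition}\label{circ}
A smoothly bounded, strongly pseudoconvex domain $D\subset\bC^n$ is {\it of circular type with center $x_o$\/} if there is a smooth map $F:\overline\Delta\times S\to\overline D$ such that
\begin{itemize}
\item[i)] $F$ is holomorphic in $\zeta\in\Delta$, $F(e^{i\theta}\zeta,v)=F(\zeta,e^{i\theta}v)$, and $F(\zeta,v)=x_o+\lambda(v)\zeta v+O(|\zeta|^2)$ with $\lambda>0$;
\item[ii)] $\Psi(t,v)=F(e^t,v)$ is a diffeomorphism from $\Sigma=\,]-\infty,0]\times S$ onto $\overline D\setminus\{x_o\}$;
\item[iii)] $t\circ\Psi^{-1}$ is $\Jst$-plurisubharmonic.
\end{itemize}
\end{definition}

By Lempert's theorem (\cite{Le1,Le2}; see also \cite{Pa}), every smoothly bounded, strictly linearly convex domain is of circular type with center at any point, the maps $F(\cdot,v)$ being its stationary disks. Smoothly bounded, strongly pseudoconvex complete circular domains are of circular type with center $0$.

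We may always assume that $J(x_o)=\Jst$. Indeed, $g=\frac12(I-J\Jst)$ satisfies $J=g\Jst g^{-1}$. If $\chi$ is a fixed cutoff function equal to $1$ near $x_o$, the diffeomorphism $x\mapsto x+\chi(x)(g(x_o)^{-1}-I)(x-x_o)$ of $\overline D$ gives this normalization and increases $\ve$ at most by a constant factor. It is assumed until the end of \S 4.

\subsection{The cylinder}
On $\Sigma$ we put $r=e^t$ and $T=\partial_t=r\partial_r$, and we let $\Theta$ be the generator of $v\mapsto e^{i\theta}v$. A vector is {\it tangential\/} if it is tangent to $S$. Identifying the tangent spaces of $\Sigma$ with $\bR T\oplus T_vS$, we call a tensor {\it regular\/} if it is a smooth function of $(r,v)\in[0,1]\times S$, and we take its $\cC^s$-norms on this compact manifold. We write $J_o=\Psi^*\Jst$ and keep the letter $J$ for $\Psi^*J$.

\begin{lem}\label{cyl}
\begin{itemize}
\item[i)] $J$ and $J_o$ are regular, and $J-J_o=rE$ with $\|E\|_{\cC^{s+1}}\le C(s)\ve_s$.
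\item[ii)] $J_oT=\Theta$, and the common value of $J$ and $J_o$ at $r=0$ is invariant under the flows of $T$ and $\Theta$.
\item[iii)] At every point of $[0,1]\times S$ the form $H_{J_o}(t)$ is nonnegative and its kernel is spanned by $T$ and $\Theta$.
\end{itemize}
\end{lem}
\begin{pf}
The tensor $r^{-1}d\Psi$ is regular. It is invertible also at $r=0$, where it agrees with $r^{-1}d\Psi_\infty$ for $\Psi_\infty(t,v)=e^t\lambda(v)v$. Together with $J(x_o)=\Jst$ this gives (i). The map $\tau+i\theta\mapsto\Psi(t+\tau,e^{i\theta}v)$ is holomorphic, and $\Psi_\infty$ transforms the two flows into multiplications by scalars. This gives (ii).

The form $\omega=-d(J_o^*dt)$ is closed and of type $(1,1)$. Since $H_{J_o}(t)\ge0$ and $H_{J_o}(t)(T)=0$, the fields $T,\Theta$ lie in its kernel. Hence $\omega$ is invariant under the flow of $T$. It has rank $2n-2$ at $t=0$ by strong pseudoconvexity, and so at all points, including $r=0$. The same holds for $H_{J_o}(t)=\omega(\cdot,J_o\cdot)$.
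\end{pf}

Let $\Om_1,\dots,\Om_d$, $d=n^2$, be the vector fields on $S$ given by an orthonormal basis of $\mathfrak u(n)$. They span $TS$, have zero divergence and commute with $T$ and $\Theta$. For $I=(i_1,\dots,i_s)$ we set $\Om^I=\Om_{i_1}\cdots\Om_{i_s}$. We denote by $\n^s\phi$ the collection of all $\Om^I\phi$ with $|I|=s$, with its Euclidean norm, and by $\n^{\le s}\phi$ the collection with $|I|\le s$. The norm $|\phi|_m=\|\n^{\le m}\phi\|_{L^2(S)}$, a function of $t$, is a norm of the Sobolev space $H^m(S)$, and $\|\phi\|_{\cC^j(S)}\le C(j)|\phi|_{j+n}$. Finally, we put
$$\Box=T^2+\Theta^2,\qquad \cD\phi=(T\phi,\Theta\phi),\qquad j\phi=(\n\phi,\n^2\phi,T\phi,\n T\phi),$$
$$[\phi]_m=\sup_{t\le0}e^{-t/2}|\cD\phi|_m,\qquad \|\phi\|_*^2=\int_\Sigma e^{t/2}|\phi|^2 .$$
If $\phi=0$ for $t=0$, then $|\phi|_m\le2[\phi]_m$ for all $t$. Such a function need not decay as $t\to-\infty$, although $\cD\phi$ does.

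\section{The Monge-Amp\`ere equation on the cylinder}
\subsection{The operator $\cF$}
We look for $G\circ\Psi$ in the form $t+\phi$. Let complex numbers act on vectors through $J$. The form $\vartheta=dt-i\,J^*dt$ is complex linear and its kernel $\cH$ is tangential. Set
$$X_0=\vartheta(T)^{-1}T,\qquad X_p=\Om_p-\vartheta(\Om_p)X_0\quad(1\le p\le d).$$
The fields $X_p$, $p\ge1$, span $\cH$, and $X_0-T$ and $JX_0$ are tangential. Let $P$ be the orthogonal projection of $\bR^d$ onto the kernel of $y\mapsto\sum y_pX_p$. It is regular, because this map has constant rank. For $y\in\bR^d$ put $\xi_y=X_0+\sum y_pX_p$ and
\begin{equation}\label{Q}
H_J(t+\phi)(\xi_y)+|Py|^2=a(\phi)+2\,b(\phi)\cdot y+\Gamma(\phi)y\cdot y ,
\end{equation}
where $\Gamma(\phi)$ is a symmetric matrix.

\begin{lem}\label{form}
One has
$$a(\phi)=\Box\phi+r\,\tilde a(\phi),\qquad b(\phi)=\ell(\n\cD\phi)+r\,\tilde b(\phi),$$
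where $\ell$ is linear and $\tilde a,\tilde b,\Gamma$ are affine functions of $j\phi$. All coefficients are regular, with $\cC^s$-norms at most $C(s,\ve_s)$. The coefficients of $\tilde a$ and the term $\tilde b(0)$ have $\cC^s$-norms at most $C(s,\ve_s)\ve_s$. If $\ve+|j\phi|$ is small, then $\Gamma(\phi)\ge C^{-1}I$.
\end{lem}
\begin{pf}
The derivative $T^2\phi$ occurs only in $a$, with coefficient $1$. If $J=J_o$, then $X_0=T$ and $JX_0=\Theta$, so that $a(\phi)=\Box\phi$ and $b(0)=0$ by Lemma \ref{cyl} (iii). At $r=0$ the fields $X_p$, $JX_p$ commute with $T$ and $\Theta$ by Lemma \ref{cyl} (ii). Polarizing \eqref{levi}, we get $b_p(\phi)=X_pT\phi+(JX_p)\Theta\phi$ at $r=0$, and this defines $\ell$. The remaining claims follow from Lemma \ref{cyl} (i) and (iii).
\end{pf}

When $\Gamma(\phi)>0$, the minimum of \eqref{Q} is attained at $y=-\Gamma^{-1}b$ and equals
\begin{equation}\label{F}
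\cF(\phi)=\Box\phi+\cN(\phi),\qquad \cN(\phi)=r\,\tilde a(\phi)-\Gamma(\phi)^{-1}b(\phi)\cdot b(\phi).
\end{equation}
This is also the minimum of $H_J(t+\phi)$ on $X_0+\cH$. Every vector outside $\cH$ is a complex multiple of an element of $X_0+\cH$, and $H_J(t+\phi)>0$ on $\cH$. Therefore {\it if $\cF(\phi)=0$, then $H_J(t+\phi)\ge0$ and its kernel is the complex line spanned by $\xi_y$, $y=-\Gamma^{-1}b$.}

We call $\phi$ {\it admissible\/} if it vanishes for $t=0$, if all tangential derivatives of $T\phi$, $\Theta\phi$, $T^2\phi$ are continuous and $O(e^{t/2})$, and if
$$\delta=\ve+[\phi]_{m_o}\le\delta_o .$$
Here $\delta_o$ is a small constant depending only on $(D,x_o)$, which will be decreased finitely many times. In the rest of this section $\phi$ is admissible.

\subsection{The linearized operator}
Let $y=-\Gamma(\phi)^{-1}b(\phi)$, and consider the vector fields $\xi=\xi_y=T+A$ and $\eta=J\xi$. Both $A$ and $\eta$ are tangential. Since $y$ is a critical point of \eqref{Q}, the linearization of $\cF$ at $\phi$ is $Lw=H_J(w)(\xi)$. We claim that
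\begin{equation}\label{L}
L=T^2+2AT+A^2+\eta^2+\beta T+B,
\end{equation}
where $\beta$ is a function, $B$ is a tangential vector field, and
\begin{equation}\label{small}
\|A\|_{\cC^3(S)}+\|\eta-\Theta\|_{\cC^3(S)}+\|\beta\|_{\cC^2(S)}+\|B\|_{\cC^2(S)}\le C\delta e^{t/2}.
\end{equation}
Indeed, Lemma \ref{form} gives $\|y\|_{\cC^3(S)}\le C\delta e^{t/2}$. For constant $y$, formula \eqref{levi} has the form \eqref{L}, with first order part $[T,\xi_y]+J[\xi_y,J\xi_y]$. This vanishes when $J=J_o$ and $y=0$. Letting $y$ vary inside $A^2$ and $\eta^2$ only changes $B$ by terms linear in $\n y$.

For a scalar or vector valued function $w$ we define
$$e(w)^2=\int_\Sigma|\xi w|^2+|\eta w|^2,\qquad N(w)=|\xi\n w|+|\eta\n w|+|\n w|+|\xi w| .$$

\begin{lem}\label{linear}
Let $w=\Om^I\phi$ for some $I$. With constants independent of $I$,
\begin{gather}
\|w\|_*\le8\,e(w),\qquad\qquad -\int_\Sigma wLw\ge\tfrac12e(w)^2,\label{coer}\\
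|[\Om_p,L]w|\le C\delta e^{t/2}N(w),\label{com1}\\
|[\Om_q,[\Om_p,L]]w|\le C\delta^2e^t|\n^2w|+C\delta e^{t/2}N(w).\label{com2}
\end{gather}
\end{lem}
\begin{pf}
The function $w$ is bounded and vanishes for $t=0$, and $Tw=O(e^{t/2})$. So there are no boundary terms below. Integrating $\xi(e^{t/2}w^2)$, we obtain
$$\int(\tfrac12+\dv A)e^{t/2}w^2=-2\int e^{t/2}w\,\xi w .$$
As $|\dv A|\le\frac14$, the first inequality follows. Next, write $2AT+A^2=AT+A\xi$ and integrate by parts the outer derivative of each second order term. Using $Tw=\xi w-Aw$ we find
$$-\int wLw=e(w)^2+\int w\,\big((2\dv A-\beta)\,\xi w+(\dv\eta)\,\eta w+Z_0w\big),$$
where $Z_0=(\beta-\dv A)A-B$. Since $\int wZ_0w=-\frac12\int(\dv Z_0)w^2$, by \eqref{small} the last integral is at most $C\delta(\|w\|_*e(w)+\|w\|_*^2)\le C\delta e(w)^2$ in absolute value. This proves \eqref{coer}.

Denote commutators with $\Om_p$ by a prime and commutators with $\Om_q$ by a dot. Then $\xi'=A'$ and $\eta'=(\eta-\Theta)'$, and \eqref{L} gives
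$$L'=2A'\xi+2\eta'\eta+\beta'\xi+Z_1,\qquad Z_1=[A,A']+[\eta,\eta']-\beta'A+B' .$$
The field $Z_1$ is tangential and $\|Z_1\|_{\cC^1(S)}\le C\delta e^{t/2}$. Commuting once more,
$$\dot L'=2A'\dot A+2\eta'\dot\eta+2\dot A'\xi+2\dot\eta'\eta+\dot\beta'\xi+\beta'\dot A+\dot Z_1 .$$
Now \eqref{com1} and \eqref{com2} follow from \eqref{small} and from $|\n\xi w|+|\n\eta w|\le CN(w)$.
\end{pf}

\subsection{Higher derivatives of $\cF$}
We set
$$h_l=|\n^{\le l}\phi|+|\n^{\le l-1}T\phi|,\qquad M_s=\ve_s+[\phi]_{\lfloor s/2\rfloor+n+2}.$$
If $I=(i_1,\dots,i_s)$, we write $I\setminus p$ and $I\setminus pq$ for the multi-indices obtained by deleting the entries in the indicated positions.

\begin{lem}\label{faa}
Let $|I|=s\ge5$. Then
\begin{equation}\label{expand}
\begin{split}
\Om^I\cF(\phi)={}&L\Om^I\phi+\sum_p[\Om_{i_p},L]\,\Om^{I\setminus p}\phi\\
&+\sum_{p<q}[\Om_{i_p},[\Om_{i_q},L]]\,\Om^{I\setminus pq}\phi+R_I ,
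\end{split}
\end{equation}
and the following pointwise estimates hold:
\begin{gather}
|R_I|\le C(s,M_s)\,e^{t/2}(\ve_s+h_{s-1}),\label{R}\\
|\n^{\le s}\cN(\phi)|\le C(s,M_s)\big(\ve_se^t+M_se^th_{s+2}+M_se^{t/2}|\n^{\le s+1}\cD\phi|\big).\label{N}
\end{gather}
\end{lem}
\begin{pf}
For a differential operator $\mathcal G$, possibly nonlinear, let $\mathcal G_p(\phi)=\Om_p(\mathcal G(\phi))-d\mathcal G_\phi(\Om_p\phi)$. For a linear operator this is the commutator with $\Om_p$. The operation kills $\Box$, and it preserves the forms of $\tilde a$, $b$, $\Gamma$ in Lemma \ref{form} at the cost of one derivative of the coefficients. By induction on $s$, the function $\Om^I\cF(\phi)$ is the sum of the terms
$$d^k(\cF_K)_\phi\big(\Om^{I_1}\phi,\dots,\Om^{I_k}\phi\big)$$
over all partitions of the $s$ positions into a possibly empty set $K$ and $k\ge0$ nonempty blocks $I_1,\dots,I_k$. The terms containing a given block $I'$ add up to the iterated commutator of $L$ with the remaining fields, applied to $\Om^{I'}\phi$. Since $s\ge5$, at most one block has $s-2$ or more elements. This gives \eqref{expand}, where $R_I$ is the sum of the terms whose blocks all have at most $s-3$ elements. The operator $\Box$ does not contribute to $R_I$.

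Consider a term coming from $\cN$ whose blocks have at most $l$ elements. By \eqref{F}, it is a sum of expressions
$$r\,\tilde a_1\qquad\text{and}\qquad\Gamma^{-1}\Gamma_1\Gamma^{-1}\cdots\Gamma_q\Gamma^{-1}b_1\cdot b_2\quad(q\ge0).$$
Here each of $\tilde a_1,\Gamma_i,b_i$ is either an operator of the same form as $\tilde a,\Gamma,b$ evaluated at $\phi$, or the linear part of such an operator evaluated at one $\Om^{I'}\phi$. In the next estimates all constants are of the form $C(s,M_s)$. We have
$$|r\tilde a_1|\le C\ve_se^t(1+h_{l+2}),\qquad |b_i|\le C\big(|\n^{\le l+1}\cD\phi|+e^th_{l+2}+\ve_se^t\big).$$
At most one factor carries a block with more than $s/2$ elements. If it is some $\Gamma_i$, it is bounded by $Ch_{l+2}$. By the Sobolev inequality, all the other factors satisfy $|\Gamma_i|\le C$ and $|b_i|\le CM_se^{t/2}$. In particular, at least one of $b_1,b_2$ satisfies this last bound, and both do if the large block is in some $\Gamma_i$. Hence the term is bounded by
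$$C\big(\ve_se^t+M_se^th_{l+2}+M_se^{t/2}|\n^{\le l+1}\cD\phi|\big).$$
Taking $l=s-3$ gives \eqref{R}. Taking $l=s$, and arguing in the same way for derivatives of lower order, gives \eqref{N}.
\end{pf}

\section{Regularity of the Green function}
This section contains the proof of the following theorem.

\begin{theo}\label{main}
Let $D\subset\bC^n$, $n\ge2$, be of circular type with center $x_o$; for instance, let $D$ be smoothly bounded and strictly linearly convex and let $x_o$ be any of its points. There is $c>0$ with the following property. If $k\ge3$ is an integer and $J$ is a smooth almost complex structure on $\overline D$ with
$$\|J-\Jst\|_{\cC^{2n+14}(\overline D)}\le c/k ,$$
then the Green function $G$ of $(D,J)$ with pole $x_o$ satisfies:
\begin{itemize}
\item[i)] $G$ is $J$-plurisubharmonic on $D$, is of class $\cC^k$ on $\overline D\setminus\{x_o\}$ and vanishes on $\partial D$;
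\item[ii)] at each point of $\overline D\setminus\{x_o\}$ the kernel of $H_J(G)$ is a complex line on which $dG\ne0$, so that $(i\partial\bar\partial G)^n=0$ and $e^{2G}$ is strictly $J$-plurisubharmonic there;
\item[iii)] $G(x_o+z)=\log\mu(z)+O(|z|^{1/2})$, where $\mu$ is the Minkowski functional of a bounded, strongly pseudoconvex, complete circular domain with $\cC^k$ boundary in $(T_{x_o}D,J_{x_o})$.
\end{itemize}
\end{theo}

\subsection{The approximate problem}
Let $\Pi_N$ be the orthogonal projection of $L^2(S)$ onto the finite dimensional space $V_N$ of spherical harmonics of degree at most $N$. It commutes with the $\Om_p$, so it does not increase the norms $|\cdot|_m$. We consider the system of ordinary differential equations
\begin{equation}\label{gal}
\Pi_N\phi=\phi,\qquad \Box\phi=-\Pi_N\cN(\phi),
\end{equation}
in the Banach space $X_N$ of the $\cC^1$ maps $\phi:\,]-\infty,0]\to V_N$ with $\phi(0)=0$ and finite norm $[\phi]_{m_o}$.

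\begin{lem}\label{box}
If $f:\,]-\infty,0]\to V_N$ is continuous and $O(e^t)$, the equation $\Box\phi=f$ has a unique solution $\phi=\Box^{-1}f\in X_N$. For all $m$,
\begin{equation}\label{kernel}
|\cD\phi(t)|_m\le2\int_{-\infty}^0\min\{1,e^{t-\tau}\}\,|f(\tau)|_m\,d\tau .
\end{equation}
In particular, $[\phi]_m\le2\int e^{-\tau/2}|f|_m\,d\tau$.
\end{lem}
\begin{pf}
The eigenspaces $\Theta=il$, $l\in\mathbb Z$, are orthogonal for all the norms $|\cdot|_m$. On each of them the equation is $\phi''-l^2\phi=f$, and the homogeneous equation has no nonzero solution in $X_N$. For $l=0$ the solution is given by $\phi'(t)=\int_{-\infty}^tf$. For $l\ne0$ it is given by the kernel
$$K_l(t,\tau)=\frac1{2|l|}\big(e^{|l|(t+\tau)}-e^{-|l||t-\tau|}\big),$$
and both $|\partial_tK_l|$ and $|lK_l|$ are at most $e^{-|t-\tau|}$.
\end{pf}

\begin{prop}\label{apriori}
There are $\delta_o,c_1,C_1>0$, depending only on $(D,x_o)$, such that every admissible solution of \eqref{gal} satisfies
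$$\delta\le C_1\ve\qquad\text{and}\qquad[\phi]_{s-3}\le C(s,\ve_s)\quad\text{for }\ s_o\le s\le c_1/\ve .$$
The constants do not depend on $N$.
\end{prop}
\begin{pf}
Put $e_s=e(\n^s\phi)$ and $\cE_s=e_0+\dots+e_s$. Since $T=\xi-A$ and $\Theta=\eta-(\eta-\Theta)$, from \eqref{small} and \eqref{coer} we get
\begin{equation}\label{control}
\|h_s\|_*+\Big(\int_{-\infty}^0|\cD\phi|_{s-1}^2\,dt\Big)^{1/2}\le C(s)\,\cE_s .
\end{equation}

{\it Step 1: energy estimate.} Let $s\ge5$. Because $\Pi_N\cF(\phi)=0$ and $\Pi_N\Om^I\phi=\Om^I\phi$, we have
$$\sum_{|I|=s}\int_\Sigma\Om^I\phi\cdot\Om^I\cF(\phi)=0 .$$
We insert \eqref{expand}. For a fixed position $p$, as $I$ and $i$ vary, $\Om_i\Om^{I\setminus p}\phi$ runs exactly $d$ times through the components of $\n^s\phi$. Hence, by \eqref{com1}, \eqref{coer} and the Cauchy-Schwarz inequality, each position contributes at most $C\delta e_s(e_s+e_{s-1})$, with $C$ independent of $s$. In the same way, by \eqref{com2}, each pair of positions contributes at most $C\delta^2e_s^2+C\delta e_s(e_{s-1}+e_{s-2})$. The terms $R_I$ are estimated by \eqref{R} and \eqref{control}. Altogether,
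$$\tfrac12e_s^2\le C(s\delta+s^2\delta^2)\,e_s^2+C(s,M_s)(\ve_s+\cE_{s-1})\,e_s .$$
So there is $c_2>0$, depending only on $(D,x_o)$, such that
\begin{equation}\label{step1}
\cE_s\le C(s,M_s)(\ve_s+\cE_{s-1})\qquad\text{if }\ s\ge5,\ \ s\delta\le c_2 .
\end{equation}

{\it Step 2: decay estimate.} Let $m\ge5$. By Lemma \ref{box}, \eqref{N} and \eqref{control},
$$[\phi]_m\le C(m,M_m)\Big(\ve_m+M_m\cE_{m+2}+M_m\int_{-\infty}^0|\cD\phi|_{m+1}\,dt\Big).$$
Interpolation on $S$ gives $|\cD\phi|_{m+1}\le C(m)[\phi]_m^{1/2}e^{t/4}|\cD\phi|_{m+2}^{1/2}$. By H\"older's inequality and \eqref{control}, the integral is at most $C(m)[\phi]_m^{1/2}\cE_{m+3}^{1/2}$. Since $[\phi]_m$ is finite, we conclude that
\begin{equation}\label{step2}
[\phi]_m\le C(m,M_m)\,(\ve_m+M_m\cE_{m+3}).
\end{equation}

{\it Step 3: conclusion.} Assume $s_o\delta_o\le c_2$. For $s\le s_o$ we have $\lfloor s/2\rfloor+n+2\le m_o$, and so $M_s\le\delta$. The definition of $\delta$ gives $\cE_4\le C\delta$, and then \eqref{step1} gives $\cE_{s_o}\le C\delta$. As $m_o+3=s_o$, estimate \eqref{step2} yields $\delta\le C\ve+C\delta^2$. If $\delta_o$ is small enough, this implies $\delta\le C_1\ve$.

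Let $c_1=c_2/C_1$ and $s_o<s\le c_1/\ve$, and suppose that $\cE_{s-1}$ and $[\phi]_{s-4}$ are bounded by $C(s,\ve_s)$. Since $\lfloor s/2\rfloor+n+2\le s-4$, so are $M_s$ and $M_{s-3}$. Then \eqref{step1} bounds $\cE_s$, and \eqref{step2} bounds $[\phi]_{s-3}$. The claim follows by induction on $s$.
\end{pf}

\begin{prop}\label{exist}
If $\ve$ is smaller than a constant depending only on $(D,x_o)$, then \eqref{gal} has an admissible solution for every $N$.
\end{prop}
\begin{pf}
With $g$ as in \S 2.2, put $g_\sigma=I+\sigma(g-I)$ and $J_\sigma=g_\sigma\Jst g_\sigma^{-1}$ for $\sigma\in[0,1]$. These structures join $\Jst$ to $J$, are standard at $x_o$, and are at distance at most $C\ve$ from $\Jst$ in $\cC^{s_o+2}$. Let $\cN_\sigma$ be the corresponding operators, and consider
$$\mathcal K_\sigma(\phi)=-\Box^{-1}\Pi_N\cN_\sigma(\phi)$$
on the ball $[\phi]_{m_o}\le\delta_o/2$ of $X_N$. All norms on $V_N$ are equivalent. So, by Lemma \ref{form}, $e^{-t}\cN_\sigma(\phi)$ is bounded and depends continuously on $(\sigma,\phi)$ in the supremum norm. By \eqref{kernel}, the functions $\psi=\mathcal K_\sigma(\phi)$ satisfy $\cD\psi=O((1+|t|)e^t)$ and $T^2\psi=O(e^{t/2})$, uniformly for fixed $N$. By the Arzel\`a-Ascoli theorem, $\mathcal K_\sigma$ is a compact homotopy.

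Its fixed points are admissible solutions of \eqref{gal} for $J_\sigma$. By Proposition \ref{apriori}, none lies on the boundary of the ball when $\ve$ is small, and the only fixed point of $\mathcal K_0$ is $0$. This point has index $1$, because $\mathcal K_0$ vanishes to second order at $0$. By invariance of the Leray-Schauder degree, $\mathcal K_1$ has a fixed point.
\end{pf}

\subsection{Proof of Theorem \ref{main}}
Let $s=\max\{s_o,k+n+8\}$. If $c$ is small, then $s\le c_1/\ve$, and the two propositions give solutions $\phi_N$ of \eqref{gal} with $[\phi_N]_{m_o}\le C_1\ve$ and $[\phi_N]_{s-3}$ bounded. By the equation, $T^2\phi_N$ is bounded in $L^2(S)$. Hence a subsequence converges, together with its first $t$-derivative, in $H^{m}(S)$ with $m=s-4$, locally uniformly in $t$. The limit $\phi$ vanishes for $t=0$ and satisfies
\begin{equation}\label{sol}
\cF(\phi)=0,\qquad[\phi]_{m_o}\le C_1\ve,\qquad[\phi]_{s-3}<\infty .
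\end{equation}

The equation expresses $T^2\phi$ as a smooth function of $(t,v,j\phi)$. Suppose that $\phi$ is $\cC^i$ in $t$ with values in $H^{m-i}(S)$ for all $i\le l$, as is the case for $l=1$. Then $j\phi$ is $\cC^{l-1}$ with values in $H^{m-l-1}(S)$. The same holds for $T^2\phi$ as long as $m-l-1\ge n$. By induction and the Sobolev inequality, $\phi$ is of class $\cC^{m-n}$, hence of class $\cC^{k+4}$, on $\Sigma$. Moreover, \eqref{sol} gives
\begin{equation}\label{close}
\|\phi\|_{\cC^2(\Sigma)}\le C\ve,\qquad|T\phi|\le C\ve e^{t/2}.
\end{equation}

Let $u=(t+\phi)\circ\Psi^{-1}$ and $u(x_o)=-\infty$. Then $u=0$ on $\partial D$, $u<0$ in $D$ because $T(t+\phi)>0$, and $u=\log|x-x_o|+O(1)$. By \S 3.1, $H_J(u)\ge0$ and its kernel is the complex line spanned by $\xi$, with $\xi u=1+O(\ve)$. On any $J$-holomorphic disk, $u$ is upper semicontinuous and is subharmonic where it is finite, so it is subharmonic. Thus $u$ is $J$-plurisubharmonic on $D$ and $u\le G$.

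Conversely, let $w$ be one of the functions in the definition of $G$, and let $0<\kappa<1$. The function $w_\kappa=w-(1-\kappa)u+\kappa|x|^2$ tends to $-\infty$ at $x_o$, and its upper limit at $\partial D$ is at most $C\kappa$. Suppose that it has a finite maximum at a point of $D\setminus\{x_o\}$, and take a small $J$-holomorphic disk centered at this point and tangent to $\xi$. Since $|x|^2$ is strictly $J$-plurisubharmonic for small $\ve$, near the center $w_\kappa$ is the sum of a subharmonic function and a function with positive Laplacian. This contradicts the maximum principle. Hence $w_\kappa\le C\kappa$, and letting $\kappa\to0$ we get $w\le u$. So $G=u$, which proves (i) and (ii).

By \eqref{sol}, as $t\to-\infty$ the functions $\phi(t,\cdot)$ converge in $\cC^k(S)$, at the rate $e^{t/2}$, to a function $\phi_\infty$ with $\Theta\phi_\infty=0$. Define $\mu(r\lambda(v)v)=re^{\phi_\infty(v)}$. Then $\mu(\zeta z)=|\zeta|\mu(z)$ for $\zeta\in\bC$. The expansion in (iii) follows from $\Psi(t,v)=x_o+r\lambda(v)v+O(r^2)$. The domain $\{\mu<1\}$ is $\cC^2$-close to the one corresponding to $\phi_\infty=0$, which is strongly pseudoconvex by Lemma \ref{cyl} (iii). This proves (iii). $\square$

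\subsection{The Riemann map}
By Theorem \ref{main} (ii), there is a unique vector field $Z$ in the kernel of $H_J(G)$ with $ZG=1$ and $(JZ)G=0$. Its integral curves replace the radii of Lempert's disks.

\begin{cor}\label{riemann}
Under the hypotheses of Theorem \ref{main}, there is a unique homeomorphism $\Phi:\{\mu\le1\}\to\overline D$ that maps rays onto integral curves of $Z$ and satisfies $G\circ\Phi=\log\mu$ and $\Phi(z)=x_o+z+o(|z|)$. It is a $\cC^k$ diffeomorphism away from the origin.
\end{cor}
\begin{pf}
We have $Z=((\xi G)\xi+(\eta G)\eta)/((\xi G)^2+(\eta G)^2)$. By \eqref{sol}, $Z$ is of class $\cC^{k+1}$, $Zt>0$ and $\|Z-T\|_{\cC^{k+1}(S)}=O(e^{t/2})$. So its integral curves, parameterized by $t$, are the trajectories of a time dependent vector field on $S$ whose $\cC^{k+1}$-norm is integrable in $t$. Each of them has a limit in $S$ as $t\to-\infty$, and the map sending the endpoint at $t=0$ to this limit is a $\cC^k$ diffeomorphism of $S$. For $z=r\lambda(v)v$, the conditions force $\Phi(z)$ to be the point with $G=\log\mu(z)$ on the curve with limit $v$. By Theorem \ref{main} (iii), this map has the required properties.
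\end{pf}

\section{Green functions of finite smoothness}
We now show that the bound $k\le c/\ve$ has the right order in every dimension.

\begin{theo}\label{sharp}
Let $n\ge2$. For all large integers $j$ there are smooth almost complex structures $J_j$ on $\overline{B^n}$, equal to $\Jst$ outside a fixed compact subset of $B^n\setminus\{0\}$, such that:
\begin{itemize}
\item[i)] $\|J_j-\Jst\|_{\cC^m}\le C(m)/j$ for every $m$;
\item[ii)] the Green function $G_j$ of $(B^n,J_j)$ with pole $0$ is not of class $\cC^{3j}$ on $B^n\setminus\{0\}$;
\item[iii)] the kernel of $H_{J_j}(G_j)$ is not an involutive distribution.
\end{itemize}
\end{theo}

\subsection{The structures}
Write the points of $\bC^n$ as $(z,w)\in\bC\times\bC^{n-1}$. In this section $z=e^{x+i\theta}$, $w_1=e^{y+i\varphi}$ and $\vr=|w|^2$. Fix a nonzero real function $\chi\in\cC^\infty_c(]-2,-1[)$, and let $\Lambda>0$ be the first eigenvalue of the problem
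\begin{equation}\label{eig}
\psi''+\Lambda\chi^2\psi=0\ \text{ on }[-3,0],\qquad\psi'(-3)=\psi(0)=0 .
\end{equation}
Thus $\Lambda$ is the minimum of $\int\psi'^2/\int\chi^2\psi^2$ among functions with $\psi(0)=0$, and it has an eigenfunction $\psi_o$ that is positive on $[-3,0[$. Given $j$, define $\sigma>0$ and the function $\gamma(x)$ by
$$j(j+1)\sigma^2=\Lambda,\qquad\gamma''=\sigma^2\chi^2,\qquad\gamma'(-3)=-2,\qquad\gamma(0)=-\log2 .$$
Fix a cutoff function $\chi_o(\vr)$, equal to $1$ near $0$ and to $0$ for $\vr\ge e^{-2}$. For $\tau\in\{0,1\}$ put
$$\kappa(x,\vr)=2\sigma\chi(x)e^{\gamma(x)}\chi_o(\vr)\,(\vr+\tau\vr^j),\qquad E=\partial_x+\kappa\,\partial_\theta .$$
Let $J=J_{j,\tau}$ be standard in the directions $w$, with $JE=\partial_\theta$ and $J\partial_\theta=-E$. This structure is smooth, and it is standard for $x\notin\,]-2,-1[$ and for $\vr\ge e^{-2}$. It satisfies (i), because $\sigma=O(1/j)$ and the functions $\chi_o\vr^j$ are bounded in every $\cC^m$. We shall prove that, for large $j$, both $J_{j,0}$ and $J_{j,1}$ satisfy (iii) and at least one of them satisfies (ii).

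\subsection{Reduction to two real variables}
For large $j$, Theorem \ref{main} applies with $k=8$; here $t=\frac12\log(|z|^2+|w|^2)$. Since $J$ is invariant under $\mathrm U(1)\times\mathrm U(n-1)$, so is $G$, and we write $G=U(x,\vr)$. An even function $f$ of class $\cC^{2K}$ is a $\cC^K$ function of the square of its variable, also in the presence of parameters, as one sees by iterating $f'(a)/a=\int_0^1f''(ab)\,db$. Hence $U$ is of class $\cC^4$ up to $\vr=0$.

The plane $M=\{w_2=\dots=w_{n-1}=0\}$ is $J$-complex. At its points the kernel of $H_J(G)$ is tangent to $M$. Indeed, it is a complex line invariant under the reflection that fixes $M$, and $dG$ does not vanish on it. On $M$ write $G=u(x,y)$, so that $\partial_y=2\vr\partial_\vr$. The only nonzero bracket among $E,\partial_y,\partial_\theta,\partial_\varphi$ is $[E,\partial_y]=-\kappa_y\partial_\theta$. Therefore, for $V=\alpha_1E+\alpha_2\partial_y+\beta_1\partial_\theta+\beta_2\partial_\varphi$, formula \eqref{levi} gives
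\begin{equation}\label{leviex}
H_J(G)(V)=D^2u(\alpha,\alpha)+D^2u(\beta,\beta)-(\alpha_1\beta_2-\alpha_2\beta_1)\kappa_yu_x .
\end{equation}
By \eqref{close}, the function $(\vr U_\vr)_\vr=u_{yy}/4\vr=\partial_{w_1}\partial_{\bar w_1}G$ is bounded below on $M\cap\{x\ge-3\}$ by a positive constant independent of $j$. So the kernel of \eqref{leviex} is spanned there by $V$ and $JV$, where
\begin{equation}\label{null}
V=E+p\,\partial_y+q\,\partial_\varphi,\qquad p=-\frac{U_{x\vr}}{2(\vr U_\vr)_\vr},\qquad q=\frac{\kappa_\vr U_x}{4(\vr U_\vr)_\vr}.
\end{equation}
The Monge-Amp\`ere equation becomes $u_{xx}u_{yy}-u_{xy}^2=\frac14\kappa_y^2u_x^2$, that is,
\begin{equation}\label{red}
U_{xx}(\vr U_\vr)_\vr-\vr\,U_{x\vr}^2=\tfrac14\vr\,\kappa_\vr^2\,U_x^2 .
\end{equation}

For small $\vr$ we also have the boundary conditions
\begin{equation}\label{bc}
(U_x+2\vr U_\vr)(-3,\vr)=1,\qquad U\big(\tfrac12\log(1-\vr),\vr\big)=0 .
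\end{equation}
The second one says that $G=0$ on $S$. To prove the first, note that $\kappa=0$ on $\{t<-2\}$. There, by \eqref{leviex}, the $(x,y)$-component of the null field $\xi=T+A$ lies in the kernel of $D^2u$. Hence $TG=u_x+u_y$ is constant along the integral curves of $\xi$ in $M\cap\{t<-2\}$. Along these curves $t$ decreases to $-\infty$ in negative time, and $TG\to1$ by \eqref{close}. So $TG=1$ in this region.

Let $g_i(x)$ be the Taylor coefficients of $U$ at $\vr=0$, for $-3\le x\le0$. Since $g_1$ is bounded below by a positive constant, the terms of order $0$ in \eqref{red} and \eqref{bc} give $g_0=x$. The terms of order $1$ show that $\gamma_1=\log g_1$ satisfies
$$\gamma_1''=\sigma^2\chi^2e^{2(\gamma-\gamma_1)},\qquad\gamma_1'(-3)=-2,\qquad\gamma_1(0)=-\log2 .$$
Thus $\psi=\gamma_1-\gamma$ satisfies the boundary conditions in \eqref{eig} and an equation $\psi''+W\psi=0$ with $0\le W\le C\sigma^2\chi^2$. For large $j$ we have $C\sigma^2<\Lambda$, so that $\psi=0$. Hence
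\begin{equation}\label{g1}
g_0=x,\qquad g_1=e^\gamma .
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}
We begin with (iii). From \eqref{null} we get $JV=\partial_\theta+p\,\partial_\varphi-q\,\partial_y$. The components of $[V,JV]$ along $\partial_x$, $\partial_\theta$ and $\partial_\varphi$ are
$$0,\qquad q\kappa_y,\qquad p_x+pp_y+qq_y .$$
If this bracket lies in the span of $V$ and $JV$, it equals $q\kappa_yJV$, and so $p_x+pp_y+qq_y=pq\kappa_y$. As $\vr\to0$, the functions $p_y,q_y,\kappa_y$ tend to $0$, while $p_x\to-\gamma''/2=-\sigma^2\chi^2/2$ by \eqref{g1}. So involutivity fails at the points of $M$ where $\chi(x)\ne0$ and $\vr>0$ is small.

To prove (ii), suppose that $G$ is of class $\cC^{3j}$ on $B^n\setminus\{0\}$ for both values of $\tau$. For large $j$, the function $U$ is then $\cC^{j+4}$ near $[-3,0[\,\times\{0\}$. We first check that it is $\cC^{j+2}$ up to the point $(0,0)$. For $x\ge-1$ we have $\det D^2u=0$ and $u_{yy}>0$, so locally $u_x=f(u_y)$ for some function $f$. The gradient of $u$ is constant along the curves $dy/dx=p$, and hence so is $p=-f'(u_y)$. These curves are therefore straight lines, on which $u$ is affine. With $p_1(\vr)=p(-1,\vr)$, this means that, inside the closed ball,
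$$U\big(x,\vr\,e^{2(x+1)p_1(\vr)}\big)=U(-1,\vr)+(x+1)\,(U_x+2p\vr U_\vr)(-1,\vr).$$
The right hand side is of class $\cC^{j+2}$, and $(x,\vr)\mapsto(x,\vr e^{2(x+1)p_1(\vr)})$ is a $\cC^{j+2}$ diffeomorphism near $[-1,0]\times\{0\}$. This proves the claim. We may thus expand \eqref{red} and \eqref{bc} up to order $\vr^j$.

For $2\le i\le j$, the coefficient of $\vr^i$ in \eqref{red} is
$$g_1g_i''-2i\,g_1'g_i'+i^2g_1''g_i=P_i+2j\tau\sigma^2\chi^2g_1^2\,\delta_{ij},$$
where $\delta_{ij}$ is the Kronecker symbol and $P_i$ is an expression in $x$, $g_0,\dots,g_{i-1}$ and their derivatives that does not involve $\tau$. By \eqref{bc}, $g_i'(-3)+2i\,g_i(-3)=0$, and $g_i(0)$ is determined by $g_0,\dots,g_{i-1}$.

By \eqref{g1}, the coefficients $g_0$ and $g_1$ are the same for $\tau=0$ and $\tau=1$. Assume that this is true for $g_0,\dots,g_{i-1}$, and write the difference of the two functions $g_i$ as $e^{i\gamma}\psi$ (here $i$ is the index). Substituting, and using $g_1=e^\gamma$ and $\gamma'(-3)=-2$, we find
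\begin{equation}\label{res}
\psi''+i(i+1)\sigma^2\chi^2\psi=2j\sigma^2\chi^2e^{(1-j)\gamma}\,\delta_{ij},\qquad\psi'(-3)=\psi(0)=0 .
\end{equation}
If $i<j$, then $i(i+1)\sigma^2<\Lambda$ and $\psi=0$. By induction we reach $i=j$, where $j(j+1)\sigma^2=\Lambda$. Multiplying \eqref{res} by $\psi_o$ and integrating by parts, we obtain
$$0=\int_{-3}^0\chi^2e^{(1-j)\gamma}\psi_o\,dx ,$$
which is impossible because $\psi_o>0$. So (ii) holds for at least one of $J_{j,0}$, $J_{j,1}$, and we take this structure as $J_j$. $\square$

\end{document}
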